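\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Analytic approximation with derivatives]{A short proof of analytic
approximation with derivatives on Banach spaces with a separating polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable Banach space with a separating polynomial. We give a
short, direct proof of the theorem of Azagra, Fry and Keener that a real
function on $X$ with uniformly continuous derivative can be uniformly
approximated, together with its derivative, by an analytic function. The
function need not be bounded or Lipschitz. The approximation is obtained from
two series of exponentials of polynomials by solving one scalar equation.
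\end{abstract}
\maketitle

\section{Introduction}

When can a smooth function on a Banach space $X$ be approximated, along with
its derivative, by an analytic function? For $X=\mathbb{R}^{n}$ this is always
possible, by a theorem of Whitney \cite{W}. In infinite dimensions,
analyticity and control of the derivative were first obtained separately.
Kurzweil \cite{K} approximated continuous functions by analytic ones on
separable spaces with a separating polynomial. Moulis \cite{M}, and later
H\'ajek and Johanis \cite{HJ}, approximated $C^{1}$ maps and their derivatives
by maps of higher smoothness.

\medskip

Azagra, Fry and Keener \cite[Theorem 1]{AFK1} achieved both at once, for
bounded Lipschitz functions with uniformly continuous derivative. Their proof
rests on two substantial results of \cite{AFK2}: an analytic version of Fry's
sup-partitions of unity \cite{F}, and the approximation of Lipschitz functions
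by analytic functions with comparable Lipschitz constants and a common domain
of holomorphy. Johanis \cite{J} simplified the proof of the Lipschitz
approximation theorem. Recently Wang \cite[Theorem 1.5]{Wa} obtained a much
more general result, which includes $C^{1}$ fine analytic approximation of all
real $C^{1}$ functions on these spaces. The methods of that paper involve
Gaussian regularization in finitely many variables, polynomial embeddings into
Hilbert space, and partitions of unity.

\medskip

The purpose of this note is to prove the theorem of \cite{AFK1} without
partitions of unity, convolutions, embeddings, or any earlier approximation
theorem. The boundedness and Lipschitz hypotheses play no role in the
argument, so we omit them. The resulting statement is also covered by
\cite{Wa}; our contribution is the proof.

\begin{theorem}
\label{main}Suppose that the separable Banach space $X$ has a separating
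polynomial, and that $f:X\rightarrow\mathbb{R}$ has a uniformly continuous
derivative. Then, given $\varepsilon>0$, some analytic function
$g:X\rightarrow\mathbb{R}$ satisfies $|g-f|<\varepsilon$ and
$\Vert g'-f'\Vert<\varepsilon$ on $X$.
\end{theorem}

The idea is as follows. Take the tangent planes of $f$ at a dense sequence of
points, and use the separating polynomial to bend each of them in two ways:
downwards, after raising it slightly, and upwards, after lowering it slightly.
Form a soft maximum of the first family and a soft minimum of the second, with
a common sharpness parameter $t$. At each point $x$ the two agree for exactly
one value $t=\lambda(x)$, and $g(x)$ is their common value. We never need to
estimate $\lambda$ or $\lambda'$, because a change in $t$ moves the soft
maximum and the soft minimum in opposite directions.

\medskip

Several ingredients are borrowed. The polynomial $q$ below, and the use of its
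translates and of complexification to build analytic functions, go back to
\cite{K}. Taylor polynomials at a dense sequence are used in \cite{AFK1}. The
soft maximum $t^{-1}\log\sum w_{n}e^{ta_{n}}$ is classical, and playing a
supremum against an infimum is familiar from the regularization of Lasry and
Lions \cite{LL}. An analytic function defined implicitly by a series appears
in the construction of the Preiss norm on $c_{0}$ \cite{FPWZ}. The choice of
$\lambda$, and the sign argument that it permits, appear to be new.

\medskip

\noindent Throughout, $X$ is a real Banach space, derivatives are Fr\'echet
derivatives, and polynomials are continuous. A polynomial
$P:X\rightarrow\mathbb{R}$ is \textit{separating} if $P(0)=0$ and
$\inf_{\Vert x\Vert=1}|P(x)|>0$. A function is \textit{analytic} if it is the
sum of its Taylor series near each point. Every polynomial $P$ on $X$ extends
to a complex polynomial $\widetilde{P}$ on the complexification
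$\widetilde{X}=X\oplus iX$; see \cite{MST}. A holomorphic function that is
real at real points restricts to an analytic function. We use two standard
theorems.

\begin{itemize}
\item \textit{The Weierstrass theorem} (see \cite{Mu}). A locally uniformly
convergent series of holomorphic functions on an open subset of a complex
Banach space has a holomorphic sum, and can be differentiated term by term.

\item \textit{The implicit function theorem} (see \cite{Wh}). If $\Phi$ is a
real function analytic near $(x_{0},t_{0})\in X\times\mathbb{R}$, and
$\partial_{t}\Phi(x_{0},t_{0})\neq0$, then there is a function $\lambda$,
analytic near $x_{0}$, with $\lambda(x_{0})=t_{0}$ and
$\Phi(x,\lambda(x))=\Phi(x_{0},t_{0})$.
\end{itemize}

\noindent A formula containing $\pm$ or $\mp$ stands for two formulas, one
with all the upper signs and one with all the lower signs.

\section{Main Results}

\subsection{The polynomials $a_{n}^{\pm}$}

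Let $P=P_{1}+\cdots+P_{k}$ be a separating polynomial, where $P_{j}$ is
$j$-homogeneous, and put $d=4\cdot k!$. The polynomial
$\sum_{j}P_{j}^{d/j}$ is $d$-homogeneous. It has a positive infimum on the
unit sphere, because $\max_{j}|P_{j}|$ does and the exponents $d/j$ are even.
Hence a suitable multiple $q$ of it satisfies
\[
q(x)\geq\Vert x\Vert^{d},\qquad\Vert q'(x)\Vert\leq A\Vert x\Vert^{d-1}
\qquad(x\in X)
\]
for some $A>0$. Since $d\geq4$, we can define a finite positive constant by
\[
C=\sup_{s\geq0}\left\{  (1+s)^{2}+1+As^{d-1}-s^{d}\right\}  .
\]

It suffices to find an analytic $g$ with
\begin{equation}
|g-f|\leq C\quad\text{and}\quad\Vert g'-f'\Vert\leq2C, \label{goal}
\end{equation}
under the assumption that $\Vert f'(x)-f'(y)\Vert\leq1$ whenever
$\Vert x-y\Vert\leq1$. Indeed, in the general case put $\eta=\varepsilon/(3C)$,
and choose $r\in(0,1]$ so that $\Vert f'(x)-f'(y)\Vert\leq\eta$ whenever
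$\Vert x-y\Vert\leq r$. Then $f_{1}(x)=f(rx)/(\eta r)$ satisfies the
assumption. If $g_{1}$ approximates $f_{1}$ as in (\ref{goal}), then
$g(x)=\eta r\,g_{1}(x/r)$ is as required in Theorem \ref{main}.

\medskip

We therefore make this assumption. Dividing the segment $[x,y]$ into pieces of
length at most $1$ gives $\Vert f'(x)-f'(y)\Vert\leq1+\Vert x-y\Vert$. By the
mean value theorem, it follows that for all $x,y\in X$,
\begin{equation}
|f(x)-f(y)-f'(y)(x-y)|+\Vert f'(x)-f'(y)\Vert\leq(1+\Vert x-y\Vert)^{2}.
\label{taylor}
\end{equation}
Fix a dense sequence $\{x_{n}\}_{n=1}^{\infty}$ in $X$, and define polynomials
\[
a_{n}^{\pm}(x)=\pm\bigl(f(x_{n})+f'(x_{n})(x-x_{n})\bigr)+1-q(x-x_{n}).
\]
From (\ref{taylor}) with $y=x_{n}$, and the definition of $C$ with
$s=\Vert x-x_{n}\Vert$, we get
\begin{equation}
a_{n}^{\pm}(x)\mp f(x)+\left\Vert (a_{n}^{\pm})'(x)\mp f'(x)\right\Vert \leq C
\qquad(x\in X,\ n\geq1). \label{key}
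\end{equation}

\subsection{The functions $S_{\pm}$}

For $x\in X$ and $t\geq0$, put
\[
S_{\pm}(x,t)=\sum_{n=1}^{\infty}3^{-n}e^{ta_{n}^{\pm}(x)}.
\]
For fixed $x$ the sequences $\{a_{n}^{\pm}(x)\}_{n}$ are bounded above, by
(\ref{key}). So these series converge, and their sums are continuous in
$t\in\lbrack0,\infty)$.

\begin{lemma}
\label{series}On $X\times(0,\infty)$ the functions $S_{\pm}$ are analytic, and
their series can be differentiated term by term.
\end{lemma}

\begin{proof}
Fix $R>1$. By (\ref{taylor}) with $y=0$, both $|f(x_{n})|$ and
$\Vert f'(x_{n})\Vert$ are at most a constant times $(1+\Vert x_{n}\Vert)^{2}$.
Also, the multilinear expansion of $\widetilde{q}(z-x_{n})$ consists of
$q(-x_{n})=q(x_{n})$ and of terms of degree at most $d-1$ in $x_{n}$. Since
$d-1\geq3$, there is a constant $M$ such that
\[
\left\vert \widetilde{a}_{n}^{\pm}(z)+q(x_{n})\right\vert \leq
M(1+\Vert x_{n}\Vert)^{d-1}
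\]
for all $n$ and all $z\in\widetilde{X}$ with $\Vert z\Vert<R$. If moreover
$\tau\in\mathbb{C}$, $|\tau|<R$ and $\operatorname{Re}\tau>1/R$, then
\[
\operatorname{Re}\bigl(\tau\,\widetilde{a}_{n}^{\pm}(z)\bigr)\leq
RM(1+\Vert x_{n}\Vert)^{d-1}-\Vert x_{n}\Vert^{d}/R,
\]
and the right side has an upper bound independent of $n$. Thus
$\sum_{n}3^{-n}e^{\tau\widetilde{a}_{n}^{\pm}(z)}$ converges uniformly on this
open set of pairs $(z,\tau)$. As $R$ varies these sets cover
$X\times(0,\infty)$, and the Weierstrass theorem applies.
\end{proof}

\subsection{The functions $\lambda$ and $g$}

We now choose the parameter $t$.

\begin{lemma}
\label{crossing}There is an analytic function
$\lambda:X\rightarrow(0,\infty)$ such that
$S_{+}(x,\lambda(x))\,S_{-}(x,\lambda(x))=1$ for all $x\in X$.
\end{lemma}

\begin{proof}
For fixed $x$, the product
\[
\Phi(x,t)=S_{+}(x,t)\,S_{-}(x,t)=\sum_{n,j=1}^{\infty}3^{-n-j}
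e^{t(a_{n}^{+}(x)+a_{j}^{-}(x))}
\]
is a continuous convex function of $t\geq0$, with $\Phi(x,0)=1/4$. It tends to
infinity with $t$, since by density
$a_{n}^{+}(x)+a_{n}^{-}(x)=2-2q(x-x_{n})>0$ for some $n$. By convexity, it
therefore takes the value $1$ at exactly one point $\lambda(x)>0$, and
$\partial_{t}\Phi(x,\lambda(x))>0$. Lemma \ref{series} and the implicit
function theorem give a positive analytic solution of $\Phi=1$ near each point
of $X$. By uniqueness, this solution is $\lambda$.
\end{proof}

\noindent Our approximation to $f$ is the analytic function
\[
g(x)=\frac{\log S_{+}(x,\lambda(x))}{\lambda(x)}
=-\frac{\log S_{-}(x,\lambda(x))}{\lambda(x)}.
\]
The two expressions for $g$ say that, identically on $X$,
\begin{equation}
\sum_{n=1}^{\infty}p_{n}^{\pm}=1,\qquad\text{where}\quad
p_{n}^{\pm}=3^{-n}e^{\lambda\cdot(a_{n}^{\pm}\mp g)}>0. \label{one}
\end{equation}

\subsection{Checking that $g$ works}

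Fix $x\in X$. In what follows, all functions and derivatives are evaluated at
$x$. The inequality $ue^{u}\geq e^{u}-1$, applied to
$u=\lambda\cdot(a_{n}^{\pm}\mp g)$, gives
\begin{equation}
m_{\pm}:=\sum_{n}p_{n}^{\pm}\,(a_{n}^{\pm}\mp g)\geq\frac{1}{\lambda}
\sum_{n}\left(  p_{n}^{\pm}-3^{-n}\right)  =\frac{1}{2\lambda}>0.
\label{value}
\end{equation}
Let $v\in X$ satisfy $\Vert v\Vert\leq1$ and $\lambda'v\leq0$. Differentiating
(\ref{one}) in the direction $v$, we obtain
\begin{equation}
\sum_{n}p_{n}^{\pm}\,\bigl((a_{n}^{\pm})'v\mp g'v\bigr)
=-\frac{\lambda'v}{\lambda}\,m_{\pm}\geq0. \label{slope}
\end{equation}
The convergence of these series and the termwise differentiation are justified
by Lemma \ref{series} and the chain rule.

Now add (\ref{value}) and (\ref{slope}). By (\ref{key}) we have
$a_{n}^{\pm}+(a_{n}^{\pm})'v\leq C\pm(f+f'v)$ for every $n$, and the
$p_{n}^{\pm}$ are positive with sum $1$. Hence
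\[
\pm(g+g'v)<\sum_{n}p_{n}^{\pm}\,\bigl(a_{n}^{\pm}+(a_{n}^{\pm})'v\bigr)
\leq C\pm(f+f'v).
\]
As this holds with both signs,
\[
\left\vert (g-f)+(g'-f')v\right\vert <C.
\]
The choice $v=0$ gives $|g-f|<C$. Consequently $|(g'-f')v|<2C$ whenever
$\Vert v\Vert\leq1$ and $\lambda'v\leq0$. For any $v$ in the unit ball, at
least one of $v$ and $-v$ meets these conditions, so
$\Vert g'-f'\Vert\leq2C$. This proves (\ref{goal}), and with it Theorem
\ref{main}. \hfill$\square$

\begin{remark}
The Lipschitz approximation theorem \cite[Theorem 1]{AFK2} follows from the
same argument. Once (\ref{taylor}) was established, we used no other property
of the pair $(f,f')$. If $f$ is merely $1$-Lipschitz, then (\ref{taylor})
holds with $f'$ replaced by $0$, and we obtain an analytic $g$ with
$|g-f|\leq C$ and $\Vert g'\Vert\leq2C$. For an $L$-Lipschitz function $f$,
with $L>0$, and any $r>0$, apply this to $f(rx)/(Lr)$ and scale back. The
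result is an analytic, $2CL$-Lipschitz function within $CLr$ of $f$.
\end{remark}

\end{document}
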